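\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Coverings of Veech surfaces with finite affine action]{Coverings of Veech surfaces on whose homology kernel the affine diffeomorphisms act through a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Matheus and Yoccoz proved that, for two origamis of genus $3$ and $4$, the affine group acts through a finite group on the kernel of the map induced in homology by the projection to the torus. We study this property for coverings $M\to N$ of arbitrary Veech surfaces. When $M$ has genus $g\geq 21$, we show that it holds exactly for three explicit families of origamis. In every genus, the kernel has dimension at most $g+1$, the origami of genus $4$ being the only exception. This bound is attained for every $g\equiv 3 \pmod 4$ by a family which starts with the origami of genus $3$, and we compute the finite group for this family.
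\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to extend the finiteness theorems of Matheus and Yoccoz~\cite{MY} from coverings of the torus to coverings of arbitrary Veech surfaces, and to find the coverings to which they extend. We first fix the terminology and recall what is known over the torus.

\subsection{Coverings of Veech surfaces}

A \emph{translation surface} $(N,\omega)$ is a compact Riemann surface with a non-zero holomorphic $1$-form. We write $\cH(m_1,\dots,m_s)$ for the stratum where the zeros have orders $m_1,\dots,m_s$. The \emph{affine group} $\Aff(N)$ consists of the orientation-preserving homeomorphisms which are affine in the flat charts of $\omega$. One calls $N$ a \emph{Veech surface} when their derivatives form a lattice in $SL(2,\mathbb R)$. Square-tiled surfaces (origamis) are examples.

Let $\phi:M\to N$ be a possibly ramified covering, and give $M$ the form $\phi^*\omega$, still denoted by $\omega$. Throughout the paper,
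$$d=\deg\phi,\qquad g=\text{genus of }M,\qquad h=\text{genus of }N,$$
and $M$ is a Veech surface. As $M$ has finitely many translation quotients of degree $d$, the group $\Aff(\phi)$ of affine diffeomorphisms of $M$ which descend to $N$ has finite index in $\Aff(M)$. It preserves the space
$$H_1^\phi:=\ker\big(\phi_*:H_1(M,\QQ)\to H_1(N,\QQ)\big),\qquad \dim H_1^\phi=2(g-h).$$

\begin{definition}
The covering $\phi$ is \emph{degenerate} if $H_1^\phi\neq0$ and $\Aff(\phi)$ acts on $H_1^\phi$ through a finite group.
\end{definition}

This property depends only on the $GL^+(2,\mathbb R)$-orbit of $\phi$.

\subsection{Degenerate coverings of the torus}\label{ss.torus}

For $h=1$, the space $H_1^\phi$ is the space $H_1^{(0)}$ of~\cite{MY}. The main theorems of~\cite{MY} say in particular that two origamis are degenerate coverings of the torus, and they describe the finite groups. These origamis are the \emph{Eierlegende Wollmilchsau} in genus $3$ and the \emph{Ornithorynque} in genus $4$. The vanishing of their Lyapunov exponents had been discovered by Forni~\cite{F06} and by Forni and Matheus~\cite{FM}.

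The converse is now known: if $\phi$ is degenerate and $h=1$, then $M$ lies in the orbit of one of these two surfaces. This was proved by M\"oller~\cite{Mo} for $g\neq5$ and by Aulicino and Norton~\cite{AN} for $g=5$.

For any $h$, the Prym variety of a degenerate covering is constant along the Teichm\"uller curve. Families of coverings with constant Prym variety have been studied in algebraic geometry (see for instance~\cite{AP,BO,NO}). Our question is which of them are Teichm\"uller curves.

\subsection{Statement of the results}

For $t\in\CC-\{0,1\}$, consider the smooth compact curves $M$ given by the following equations.

\begin{center}
{\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
family & $n$ & $u^2$ & $v^2$ & $g$ & $h$ & $\dim H_1^\phi$\\
\hline
I & even, $\geq2$ & $x(x^n-1)$ & $x(x^n-t)$ & $2n-1$ & $n-1$ & $g+1$\\
\hline
II & even, $\geq4$ & $x^n-1$ & $x^n-t$ & $2n-3$ & $n-1$ & $g-1$\\
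\hline
III & odd, $\geq3$ & $x(x^n-1)$ & $x^n-t$ & $2n-1$ & $n$ & $g-1$\\
\hline
\end{tabular}}
\end{center}

\medskip

Here $\phi:M\to N$ is the quotient by $(x,u,v)\mapsto(x,-u,-v)$, and $\omega$ is given, up to a constant factor, by
\begin{equation}\label{e.q}
\omega^2=\frac{x^{n-2}\,dx^2}{(x^n-1)(x^n-t)}.
\end{equation}
These are abelian square-tiled surfaces in the sense of Wright~\cite{W}, so their Lyapunov exponents are covered by his formulas. We describe the action of the affine group itself.

\begin{theorem}\label{t.A}
\begin{enumerate}
\item For each family and each $n$, these coverings form a single $GL^+(2,\mathbb R)$-orbit, which contains origamis. They are degenerate. The member $n=2$ of family I is the Eierlegende Wollmilchsau.
\item In family I one has $\Aff(\phi)=\Aff(M)$. If $\Sigma_M$ is the set of zeros of $\omega$ in $M$, there is an $\Aff(M)$-invariant decomposition
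$$H_1(M,\Sigma_M,\QQ)=H_1^+\oplus H_1^\phi\oplus H_{rel},\qquad H_1^+\simeq H_1(N,\QQ),$$
and the action on $H_{rel}$ factors through the permutations of $\Sigma_M$.
\item In family I with $n\geq4$, the image of $\Aff(M)$ in $GL(H_1^\phi)$ is the group $\Gamma_n$ of order $16n^2$ defined in Subsection~\ref{ss.group}.
\end{enumerate}
\end{theorem}

Our main results are two converses. They assume no symmetry or arithmeticity, and nothing about the degree.

\begin{theorem}\label{t.B}
Let $\phi:M\to N$ be a degenerate covering.
\begin{enumerate}
\item One has $\dim H_1^\phi\leq g+1$, unless $M$ is in the orbit of the Ornithorynque.
\item If $\dim H_1^\phi=g+1$ and $g\neq7$, then $M$ belongs to family I.
\item If $h\geq2$ and $g\neq7$, then $\phi$ has degree $2$ and at most four branch points.
\end{enumerate}
For $g=7$, the conclusions of (2) and (3) hold unless $\phi$ is an unramified cyclic triple covering of a surface in $\cH(1,1,1,1)$.
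\end{theorem}

\begin{theorem}\label{t.C}
Every degenerate covering with $g\geq21$ belongs to family I, II or III. Thus, for $g\geq 21$, the number of $GL^+(2,\mathbb R)$-orbits of degenerate coverings is $0$ if $g$ is even, $1$ if $g\equiv3\pmod4$, and $2$ if $g\equiv1\pmod4$.
\end{theorem}

\begin{remark}
The inequality in Theorem~\ref{t.B} reads $g-h\leq(g+1)/2$. This is the bound proved by Xiao~\cite{X} for the constant part of the Jacobian of a fibration over $\PP^1$. For general families with constant Prym variety it fails even when $h\geq2$, by the examples of Albano and Pirola~\cite{AP}.
\end{remark}

\begin{remark}
We do not obtain the classification in every genus. Two cases are left open: the triple coverings in the last sentence of Theorem~\ref{t.B}, of which we know no example, and double coverings with $0$ or $2$ branch points and $2\leq h\leq10$. Also, the results concern kernels of coverings, not arbitrary invariant subspaces of the homology.
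\end{remark}

\section{Proof of Theorem~\ref{t.A}}

Subsection 2.1 proves that the three families are degenerate. The two other subsections concern family I: we construct $H_{rel}$, and then identify the finite group.

\subsection{The three families are degenerate}\label{ss.deg}

For $n$ even, $N$ is the curve $y^2=(x^n-1)(x^n-t)$ and $\omega=x^{n/2-1}dx/y$. For $n$ odd, $N$ is the curve $y^2=x(x^n-1)(x^n-t)$ and $\omega=x^{(n-1)/2}dx/y$.

The function $z=x^n$ presents $M$ as an abelian covering of the sphere, ramified only over $0,1,\infty,t$, and
$$n^2\omega^2=\frac{dz^2}{z(z-1)(z-t)}.$$
When $t$ and the constant factor vary, the right-hand side runs through the orbit of the flat pillowcase. Hence our coverings form one orbit, and it contains origamis.

Let $Y_1$ and $Y_2$ be the quotients of $M$ with coordinates $(x,u)$ and $(x,v)$. As in~\cite{Mu}, the two projections identify $H_1^\phi$ with $H_1(Y_1,\QQ)\oplus H_1(Y_2,\QQ)$.

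A finite index subgroup of the affine group of the pillowcase fixes the four corners and lifts to maps of $M$ commuting with the deck group. The lifts form a finite index subgroup of $\Aff(\phi)$. Let $f$ be one of them. The covering of the $z$-sphere by $Y_1$ is ramified only over $0,1,\infty$, and an orientation-preserving homeomorphism of the sphere fixing three points is isotopic to the identity relative to them. So $f$ acts on $H_1(Y_1,\QQ)$ as a deck transformation. The same holds for $Y_2$, with the points $0,t,\infty$. Thus $\phi$ is degenerate.

In family I with $n=2$ we have $g=3$ and $h=1$, so $M$ is the Eierlegende Wollmilchsau by Subsection~\ref{ss.torus}.

\subsection{The subspace $H_{rel}$}

In family I, the form $\omega=x^{n/2}dx/(uv)$ has four zeros, of cone angle $2\pi n$, over $x=0,\infty$. The maps
$$(x,u,v)\mapsto(\zeta^2x,\zeta u,\zeta v),\qquad\zeta^n=1,$$
form a cyclic group $Z$ of translations fixing each zero. In view of the cone angle, there are no other such translations, so $Z$ is normal in $\Aff(M)$. Its element of order $2$ is the deck involution of $\phi$, which is therefore central. Hence $\Aff(\phi)=\Aff(M)$, and the eigenspaces $H_1^+$ and $H_1^\phi$ of this involution in $H_1(M,\QQ)$ are invariant.

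By the Riemann--Hurwitz formula, $M/Z$ is a torus. The $Z$-invariant part of $H_1(M,\Sigma_M,\QQ)$ is the homology of this torus relative to four points, of dimension $5$. On it, integration of $\omega$ has rank $2$ over $\QQ$ and is injective on absolute classes. Let $H_{rel}$ be its kernel. This is a supplement of $H_1(M,\QQ)$, and it is invariant because $Z$ is normal. The boundary map embeds it equivariantly in $\QQ^{\Sigma_M}$. This proves part (2).

\subsection{The group $\Gamma_n$}\label{ss.group}

Let $n\geq4$ and let $Y$ be the curve $u^2=x(x^n-1)$. Let $D$ be the group, of order $4n$, of automorphisms of $Y$ lying over the maps $x\mapsto\zeta x^{\pm1}$ with $\zeta^n=1$. Let $D_0\simeq\ZZ/2n$ be the subgroup lying over the rotations.

We define $\Gamma_n\subset\mathrm{Aut}(Y\times Y)$ as the group generated by the exchange of the factors and by the pairs $(a,b)\in D\times D$ with $ab^{-1}\in D_0$. It has order $16n^2$. It acts faithfully on $H_1(Y,\QQ)^2$, since $Y$ has genus $n/2\geq2$.

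For $t=s^n$, the surface $M=M_s$ is the normalization of the curve $\{x_1=sx_2\}$ in $Y\times Y$. This identifies $H_1^\phi$ with $H_1(Y,\QQ)^2$. An element $\gamma\in\Gamma_n$ maps $M_s$ to some $M_{s'}$ and respects $\omega$ up to a constant. A path of parameters from $s'$ to $s$ gives an affine map $M_{s'}\to M_s$ which is the identity on $H_1(Y,\QQ)^2$. The composition is an element of $\Aff(M_s)$ acting as $\gamma$.

Conversely, let $f\in\Aff(M)$. It descends to $N$, where it commutes with the hyperelliptic involution. So it permutes $Y_1,Y_2$ and descends to the $x$-sphere, where it permutes the zeros $0,\infty$ of~\eqref{e.q}. After composing with one of the elements just constructed, we may assume that $f$ preserves each of $Y_1,Y_2,0,\infty$. It normalizes the group of automorphisms of~\eqref{e.q} fixing $0$ and $\infty$, which is $\{x\mapsto\zeta x:\zeta^n=1\}$. Hence it descends to a homeomorphism of the $z$-sphere fixing the four corners. As in Subsection~\ref{ss.deg}, it acts on $H_1^\phi$ by an element of $D_0\times D_0$. This proves Theorem~\ref{t.A}.

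\section{Proof of Theorem~\ref{t.B}}

For $h=1$ the theorem follows from Subsection~\ref{ss.torus}. In the rest of the paper, $\phi$ is degenerate and $h\geq2$.

After recalling some facts in Subsection 3.1, we obtain in Subsection 3.2 an inequality between the degree, the zeros and the branch points. Subsection 3.3 studies how cylinders lift. These two tools dispose of degrees $d\geq3$ in Subsection 3.4. Subsection 3.5 gives a criterion for recognizing the differential~\eqref{e.q}, which is applied in Subsection 3.6 to double coverings with four branch points.

\subsection{Sums of Lyapunov exponents}

Let $X$ be a Veech surface of genus $g_X\geq2$. We write $2\pi k_P$ for the cone angle at $P\in X$, and $\Lambda(X)$ for the sum of the non-negative Lyapunov exponents of the Kontsevich--Zorich cocycle over its orbit. We use the following results.

\begin{enumerate}
\item[(F1)] (Forni~\cite{F02}.) For holomorphic $1$-forms $\alpha,\beta$, put
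$$B_X(\alpha,\beta)=\frac i2\int_X\frac{\alpha\beta}{\omega^2}\;\omega\wedge\overline\omega.$$
Up to a constant, this is the derivative of the period matrix along the Teichm\"uller disk. The number $\Lambda(X)$ is the average over the orbit of the sum of the squares of the singular values of $B_X$. One singular value is $1$ and the others are $<1$. In particular, if $\Lambda(X)>1$, then $\mathrm{rank}\,B_X>\Lambda(X)$ on a non-empty open subset of the orbit.

\item[(F2)] (Eskin--Kontsevich--Zorich~\cite[Theorem 1]{EKZ}, Veech~\cite{V}.) One has
$$\Lambda(X)=\frac1{12}\sum_P\Big(k_P-\frac1{k_P}\Big)+C(X),\qquad C(X)=\lim_{L\to\infty}\frac{\pi}{3L^2}\sum\mathrm{area}(c),$$
where the last sum runs over the cylinders $c$ of circumference $\leq L$. Under a finite index subgroup of $\Aff(X)$, the cylinders fall into finitely many orbits, and each orbit makes a positive contribution to the limit. Subdividing the cylinders at a finite invariant set of points does not change $C(X)$.

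\item[(F3)] (\cite[Theorem 2]{EKZ}.) Let $\sigma$ be an involution with $\sigma^*\omega=-\omega$, and let $\Lambda^+$ be the sum of the non-negative exponents on the $\sigma$-invariant cohomology. Then $4\Lambda(X)=8\Lambda^++\sum_{\sigma(P)=P}1/k_P$. In particular, $\Lambda=4/3$ in $\cH(2)$ and $\Lambda=3/2$ in $\cH(1,1)$.

\item[(F4)] (Yu--Zuo~\cite{YZ}.) One has $\Lambda(X)\leq(g_X+1)/2$. In case of equality, either $X$ is hyperelliptic and no zero is a Weierstrass point, or all zeros are simple. In genus $3$, one has $\Lambda\leq11/6$ outside $\cH(2,2)$ and $\cH(1,1,1,1)$ (Chen--M\"oller~\cite{CM}).
\end{enumerate}

Since the exponents on $H_1^\phi$ vanish, we have $\Lambda(M)=\Lambda(N)$. We call this number $\Lambda$. The forms of trace zero on $M$ are orthogonal to the forms pulled back from $N$, both for the Hodge product and for $B_M$. So (F1) gives, at every point of the orbit,
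\begin{equation}\label{e.B}
B_M(\alpha,\beta)=0\quad\text{for all }\beta\text{, whenever }\mathrm{Tr}_\phi\,\alpha=0.
\end{equation}

\subsection{The basic inequality}

Let $\Sigma\subset N$ consist of the zeros of $\omega$ and the branch points of $\phi$. It is invariant under $\Aff(\phi)$. Cylinders and saddle connections are from now on taken relative to $\Sigma$ in $N$, and to $\phi^{-1}(\Sigma)$ in $M$. By~\cite{V}, the direction of any saddle connection is periodic.

For $P\in\Sigma$ with ramification indices $r_1,r_2,\dots$ above it, put
$$\theta_P=\frac{\sum_j(r_j-1/r_j)}{d-1/d},\qquad \nu_P=1-\frac{1-\theta_P}{k_P},\qquad \nu=\sum_{P\in\Sigma}\nu_P.$$
Thus $\nu_P=1-1/k_P$ if $P$ is not a branch point, and $\nu_P=1$ if $\phi$ is totally ramified over $P$.

\begin{proposition}\label{p.ineq}
One has
\begin{equation}\label{e.main}
(d+1)(2h-2+\nu)\leq12\Lambda\leq6(h+1).
\end{equation}
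The first inequality is an equality if and only if every cylinder of $N$ has connected preimage.
\end{proposition}

\begin{proof}
A lift of degree $j$ of a cylinder has $j$ times its circumference and $j$ times its area. So an orbit of cylinders of $N$ whose lifts have degrees $d_1,d_2,\dots$ contributes to $C(M)$ its contribution to $C(N)$ multiplied by $\sum1/d_i$. Hence $C(M)\geq C(N)/d$, with equality exactly in the stated case.

Put $\kappa=\sum_\Sigma(k_P-1/k_P)=2h-2+\sum_\Sigma(1-1/k_P)$. The corresponding sum for $M$ is $d\kappa+(d-1/d)\sum\theta_P/k_P$. Applying (F2) to both surfaces, we get
$$12\Lambda\geq d\kappa+\Big(d-\frac1d\Big)\sum\frac{\theta_P}{k_P}+\frac{12\Lambda-\kappa}{d}.$$
This rearranges to the first inequality. The second is (F4).
\end{proof}

\subsection{Lifting cylinders}

Over the torus, the shape of the cylinder decompositions is already central in~\cite{Mo} and~\cite{Au}. Fix a periodic direction, which we take to be horizontal. Let $G_N$ be the graph whose vertices are the components of the complement of the core curves in $N$, and whose edges are the cylinders, oriented upwards. Every vertex has an incoming and an outgoing edge, and contains a point of $\Sigma$. The first Betti number $b_1(G_N)$ is the dimension of the span of the core curves in homology. We define $G_M$ in the same way.

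\begin{lemma}\label{l.graph}
All vertices and edges of $G_N$ have the same number $e$ of preimages in $G_M$. If $e>1$, both graphs are cycles and all lifts of horizontal cylinders have degree $d/e$.
\end{lemma}

\begin{proof}
The group $\Aff(\phi)$ contains a product of powers, all of the same sign, of the Dehn twists in the core curves $\gamma_c$ of $M$. It is unipotent, so it acts trivially on $H_1^\phi$. Hence a positive combination of the numbers $\langle a,\gamma_c\rangle^2$ vanishes for each $a\in H_1^\phi$. The $\gamma_c$ thus lie in the orthogonal of $H_1^\phi$, on which $\phi_*$ is injective. It follows that $b_1(G_M)=b_1(G_N)$.

If $e_c$ and $e_w$ count the preimages of an edge $c$ and of a vertex $w$, this means that $\sum_c(e_c-1)=\sum_w(e_w-1)$. Now $e_c\geq e_w$ when $w$ is an endpoint of $c$, so
$$\sum_c(e_c-1)\geq\sum_w\mathrm{out}(w)\,(e_w-1)\geq\sum_w(e_w-1).$$
The same holds with incoming edges. Equality forces all the $e_c$ and $e_w$ to be equal, and $G_N$ to be a cycle if $e>1$. In that case $G_M$ is a cycle too. Its core curves are then homologous, so they have the same length.
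\end{proof}

Cut $M$ along the core curves, extend each half cylinder to infinity, and add a point at each end. This gives a compact, possibly disconnected, Riemann surface $\wh M$, with two points $c^+,c^-$ for each cylinder $c$. It covers the analogous surface $\wh N$. We evaluate $1$-forms at the points $c^\pm$ in fixed local coordinates. The following lemma is proved in Appendix~\ref{a.cusp}.

\begin{lemma}\label{l.cusp}
Let $\mathcal C$ be the set of horizontal cylinders of $M$ of smallest modulus. There are non-zero constants $\epsilon_c$ such that
$$\sum_{c\in\mathcal C}\epsilon_c\big(\alpha(c^+)\beta(c^-)+\alpha(c^-)\beta(c^+)\big)=0$$
for all holomorphic $1$-forms $\alpha,\beta$ on $\wh M$ such that $\alpha$ has trace zero on $\wh N$.
\end{lemma}

We call a cylinder \emph{self-adjacent} if some saddle connection lies both on its top and on its bottom.

\begin{lemma}\label{l.lift}
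Assume $d\geq3$. Then no cylinder of $N$ has a lift of degree $1$, and no cylinder with connected preimage is self-adjacent.
\end{lemma}

\begin{proof}
If there is a lift of degree $1$, then $e=d$ in its direction. So $\phi$ is unramified, $G_M$ is a cycle, and $\wh M$ consists of $d$ copies of $\wh N$. Each component has two ends and contains a zero of $\omega$, so it has positive genus.

Take $c\in\mathcal C$, with $c^+$ on the component $w$ and $c^-$ on $w'$. Choose $\beta$ supported on $w'$ with $\beta(c^-)\neq0$, and a form $\alpha_0$ on $w$ with $\alpha_0(c^+)\neq0$. As $d\geq3$, there is a copy of $w$ which is not one of the two neighbours of $w'$. Let $\alpha$ be $\alpha_0$ on $w$, $-\alpha_0$ on this copy, and $0$ elsewhere. The sum in Lemma~\ref{l.cusp} has exactly one non-zero term, a contradiction.

Now suppose that a cylinder with connected preimage is self-adjacent, and pick a point inside a saddle connection lying on both sides. The straight segments across the cylinder from this point to itself are closed geodesics, in the classes $\delta\gamma^j$, $j\in\ZZ$, where $\gamma$ is the core. The monodromy of $\gamma$ is a $d$-cycle, so the monodromy of some $\delta\gamma^j$ has a fixed point. This gives a lift of degree $1$.
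\end{proof}

\begin{lemma}\label{l.three}
If $d=3$, every cylinder has connected preimage and $\#\Sigma\geq3$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemmas~\ref{l.graph} and~\ref{l.lift}. Suppose $\#\Sigma\leq2$, and take the direction of a saddle connection whose endpoints make up $\Sigma$. Then $G_N$ has one vertex and $m$ loops, and $\wh M$ is connected. No cylinder is self-adjacent. This excludes $m=1$. It also excludes $m=2$, because the top of each cylinder would be the bottom of the other, and the two cores would be homologous. So $m\geq3$.

Let $\wh g,\wh h$ be the genera of $\wh M,\wh N$. The triple covering $\wh M\to\wh N$ is totally ramified at the $2m$ points $c^\pm$, so
\begin{equation}\label{e.RH}
\wh g\geq3\wh h+2m-2.
\end{equation}
In particular $\wh M$ is not hyperelliptic, since the Castelnuovo--Severi inequality would give $\wh g\leq3\wh h+2$.

Let $s=\#\mathcal C\leq m$, and let $S$ be the divisor formed by the $2s$ points $c^\pm$, $c\in\mathcal C$. Forms pulled back from $\wh N$ vanish on $S$. So the relation of Lemma~\ref{l.cusp} holds for all $\alpha,\beta$. The image of the evaluation map $H^0(K_{\wh M})\to\CC^{2s}$ is therefore isotropic for a non-degenerate quadratic form, and has dimension at most $s<\wh g$. Hence $S$ is special and $h^0(S)\geq s+1$. By Clifford's theorem, $S$ is canonical. Then $\wh g=s+1$, and~\eqref{e.RH} gives $m=s=3$, $\wh h=0$, $\wh g=4$.

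Embed $\wh M$ canonically in $\PP^3$. Taking $\alpha=\beta$ in the relation, we see that every plane through $c_1^+$ and $c_2^+$ contains $c_3^+$ or $c_3^-$. So three points of $S$ are collinear. They move in a pencil of degree $3$, and the other three points of $S$ move in the residual pencil. A canonical curve of genus $4$ has no other pencil of degree $3$. So one of these triples is a fibre of $\wh M\to\wh N$. This is impossible, because the points of $S$ are totally ramified.
\end{proof}

\subsection{Coverings of degree at least three}

\begin{proposition}\label{p.degree}
If $d\geq3$, then $\phi$ is an unramified cyclic triple covering of a surface in $\cH(1,1,1,1)$. In particular $g=7$ and $\dim H_1^\phi=8$.
\end{proposition}

\begin{proof}
Note that, for $d=3$, the possible values of $\theta_P$ are $0$, $9/16$ and $1$.

\emph{The case $h=2$.} By McMullen~\cite{Mc}, $N$ is a connected sum of two tori along a slit. The slit is an embedded arc in both tori if $N\in\cH(1,1)$, and in one of them if $N\in\cH(2)$. Its direction is periodic with $b_1(G_N)=2$, so all cylinders in this direction have connected preimage.

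Consider a torus in which the slit is embedded. The complement of the closed leaf containing the slit must contain a branch point, since otherwise it is a self-adjacent cylinder. On both sides of the closed leaf through this branch point, the monodromy is a $d$-cycle. So the total ramification over the leaf is even and positive. The sum of the numbers $r_j-1/r_j$ over it is thus at least $8/3$, and the leaf contributes at least $\frac{8d}{3(d-1)}$ to $(d+1)\nu$.

In $\cH(1,1)$, the inequality~\eqref{e.main} now gives $3(d+1)+\frac{16d}{3(d-1)}\leq18$, which is false for $d\geq3$. In $\cH(2)$, it gives $d+1+\frac d{d-1}\leq6$, so $d=3$. By Lemma~\ref{l.three} and Proposition~\ref{p.ineq}, we then have $\nu=2$, and at least two branch points are regular points of $\omega$. Each of these has $\nu_P\in\{9/16,1\}$, and the zero has $\nu_P\in\{2/3,41/48,1\}$. Such numbers cannot add up to $2$.

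\emph{The case $h\geq3$.} Here $\nu\geq4/5$, with equality only in $\cH(4)$. If $d\geq4$, then~\eqref{e.main} forces $h=3$, $\nu=4/5$ and $\Lambda=2$, contrary to (F4). So $d=3$ and
$$\nu\leq3\Lambda-2h+2\leq\frac{7-h}2.$$
We have $\nu_P\geq1/2$ for all $P\in\Sigma$, with equality only at simple zeros. Since $\#\Sigma\geq3$ and $2h-2\geq4$, we get $\nu>3/2$. Hence $h=3$, $\nu\leq2$ and $\Lambda>11/6$. By (F4), $N$ lies in $\cH(2,2)$ or in $\cH(1,1,1,1)$.

In the first case, some regular point is a branch point. As the total ramification is even, $\nu\geq\frac43+\min(1,\frac9{16}+\frac3{16})>2$, a contradiction. In the second case, $\nu=2$, $\Lambda=2$ and $\phi$ is unramified. If $\phi$ were not cyclic, the signature of its monodromy would define a connected unramified double covering $M'$ of $N$ in which every cylinder has two lifts. Then $\Lambda(M')=2\Lambda=4$ by (F2). As $M'$ has genus $5$, this contradicts (F4).
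\end{proof}

From now on $d=2$, and $2b$ is the number of branch points. The inequality~\eqref{e.main} becomes
\begin{equation}\label{e.two}
2h-2+\nu\leq4\Lambda\leq2h+2,\qquad\nu=2b+\sum_{P\text{ not a branch point}}\Big(1-\frac1{k_P}\Big).
\end{equation}
So $b\leq2$, and $\dim H_1^\phi=g-1+b\leq g+1$. This proves parts (1) and (3) of Theorem~\ref{t.B}. For part (2), it remains to treat $b=2$.

\subsection{Two rigid configurations on the sphere}\label{ss.klein}

We say that $\phi$ is a \emph{Klein covering} if $N$ is hyperelliptic and $M\to N\to\PP^1$ is Galois with group $(\ZZ/2)^2$. Let $Y_1,Y_2$ be the two other intermediate curves, and $E_1,E_2\subset\PP^1$ their branch sets. These sets have even cardinality. Their intersection is the image of the branch points of $\phi$, and their symmetric difference is the image of the Weierstrass points of $N$. The square $\omega^2$ descends to a quadratic differential $q$ on $\PP^1$.

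By~\eqref{e.B} and (F1), the period matrices of $Y_1$ and $Y_2$ are constant along the Teichm\"uller disk. By Torelli's theorem, each $E_i$ is \emph{rigid}: all its cross-ratios are constant along the disk.

\begin{lemma}\label{l.roots}
Let $q$ be a quadratic differential on $\PP^1$ with simple poles at the points of $A_1\sqcup A_2\subset\CC^*$, no other poles, and no zeros in $\CC^*$. Mark the poles, $0$ and $\infty$. Assume that $A_1\cup\{0,\infty\}$ and $A_2\cup\{0,\infty\}$ are rigid. Then $A_1$ and $A_2$ are cosets of the group of $n$-th roots of unity, for some $n$, and $q$ has order $n-2$ at $0$ and at $\infty$.
\end{lemma}

\begin{proof}
Let $m_i=\#A_i$. Both are positive, since the disk is not constant. Let $\ell-2$ be the order of $q$ at $0$, so that $0<\ell<m_1+m_2$. Let $\Delta=\{a_1/a_2:a_i\in A_i\}$ and $U=\CC^*-\Delta$. Up to scaling, each point of the disk is of the form
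$$q_s=\frac{x^{\ell-2}\,dx^2}{\prod_{a\in A_1}(x-a)\prod_{a\in A_2}(x-sa)},\qquad s\in U.$$

The set $U$ is a smooth closed curve in the moduli space of spheres with labelled points. The disk is properly embedded in Teichm\"uller space, so it is a connected component of the preimage of $U$. Hence the map $\tau\mapsto s$ from the upper half plane to $U$ is a universal covering. Let $\rho(s)|ds|$ be the hyperbolic metric of $U$, and $\mathcal A(s)$ the area of $q_s$.

The affine deformation of $q$ with flat coordinate $\Re z+\tau\Im z$ depends holomorphically on $\tau$, and its area is proportional to $\Im\tau$. Thus $\mathcal A=|f(\tau)|\,\Im\tau$ with $f$ holomorphic and nowhere zero. Since $\rho=|d\tau/ds|/\Im\tau$, the function $\log(\mathcal A\rho)$ is harmonic on $U$.

Near the punctures, up to errors which are $o$ of the logarithm of the local parameter, the integral $\mathcal A=\int|q_s|$ and the metric behave as follows.

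\begin{center}
{\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
 & $s\to s_0\in\Delta$ & $s\to0$ & $s\to\infty$\\
\hline
$\log\mathcal A$ & $0$ & $\min(0,\ell-m_2)\log|s|$ & $(\max(0,\ell-m_1)-m_2)\log|s|$\\
\hline
$\log\rho$ & $-\log|s-s_0|$ & $-\log|s|$ & $-\log|s|$\\
\hline
\end{tabular}}
\end{center}

\medskip

Indeed, the collision of two simple poles makes the area grow only logarithmically. For $s\to0$ or $\infty$, the size of the integral is that of the larger of the contributions of $|x|\asymp1$ and $|x|\asymp|s|$, up to a logarithmic factor.

For a harmonic function, the coefficient of the logarithm at infinity is the sum of the coefficients at the finite punctures. This gives
$$\#\Delta=\min(m_2,\ell)-\max(0,\ell-m_1).$$
But $\#\Delta\geq\max(m_1,m_2)$. Hence $\#\Delta=m_1=m_2=\ell$, and we call this number $n$. Then $a^{-1}A_1=\Delta$ for every $a\in A_2$. So all ratios of elements of $A_2$ lie in the stabilizer of $A_1$ in $\CC^*$, a group of order at most $n$. This group therefore has order $n$, and $A_1,A_2$ are cosets of it.
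\end{proof}

\subsection{Double coverings with four branch points}\label{ss.four}

Assume $b=2$. Both inequalities in~\eqref{e.two} are equalities. So every zero of $N$ is a branch point, $\Lambda=(h+1)/2$, and every cylinder has connected preimage.

\begin{lemma}\label{l.hyp4}
The surface $N$ is hyperelliptic, and no zero is a Weierstrass point.
\end{lemma}

\begin{proof}
Otherwise all zeros are simple by (F4), and $N$ is not hyperelliptic. There are at most four zeros, so $h=3$ and $\Sigma=\mathrm{div}\,\omega$. All but finitely many points of the Teichm\"uller curve are non-hyperelliptic, and we work at one of them. The covering is given by a line bundle $\eta$ with $\eta^2=\mathcal O(\Sigma)=K_N$. The forms of trace zero on $M$ are the sections of $K_N\eta$.

If $h^0(\eta)=0$, then $K_N\eta$ embeds $N$ as a sextic in $\PP^3$. A smooth sextic of genus $3$ on a quadric is hyperelliptic. So the map $\mathrm{Sym}^2H^0(K_N\eta)\to H^0(K_N^2(\Sigma))$ between spaces of dimension $10$ is bijective. Then $\omega^2$ is a sum of products of forms of trace zero, and~\eqref{e.B} gives $B_M(\omega,\omega)=0$, which is absurd.

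So $\eta$ has a section, whose square is a holomorphic form $\beta$ on $N$. The function $f=\sqrt{\beta/\omega}$ is defined on $M$. For each holomorphic form $\alpha$ on $N$, the form $f\alpha$ is holomorphic and has trace zero. Hence $2B_N(\beta,\alpha)=B_M(f\omega,f\alpha)=0$. So $B_N$ has rank at most $2=\Lambda$ on a dense subset of the orbit, contrary to (F1).
\end{proof}

\begin{lemma}
The covering $\phi$ is a Klein covering.
\end{lemma}

\begin{proof}
Let $\iota$ be the hyperelliptic involution, and let $\chi\in H^1(N-(\Sigma\cup\iota\Sigma),\ZZ/2)$ be the class of $\phi$. Both $\chi$ and $\iota^*\chi$ take the value $1$ on every closed geodesic avoiding $\Sigma\cup\iota\Sigma$.

Suppose $\chi\neq\iota^*\chi$. Their sum defines a connected double covering $M'$ of $N$ in which every cylinder has two lifts. It is a Veech surface. Its branch set is the symmetric difference of $\Sigma$ and $\iota\Sigma$. By Lemma~\ref{l.hyp4} there are at least two zeros, so this set consists of $2b'\leq4$ regular points. By (F2),
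$$\Lambda(M')=2\Lambda+\frac{b'}4=h+1+\frac{b'}4.$$
But $M'$ has genus $2h-1+b'$, so (F4) gives $\Lambda(M')\leq h+b'/2$. This needs $b'\geq4$, a contradiction.

So $\iota$ lifts to $M$. Some Weierstrass point is not a branch point, because $2h+2>4$. The square of a lift of $\iota$ is a deck transformation fixing the two points above it, hence the identity. The lifts of $\iota$ thus generate a group $(\ZZ/2)^2$.
\end{proof}

Place the two points of $E_1\cap E_2$ at $0$ and $\infty$. All zeros of $N$ lie over them, so Lemma~\ref{l.roots} applies with $A_i=E_i-\{0,\infty\}$. The integer $n$ is even because $\#E_i$ is even. After rescaling $x$, we obtain the equations of family I. This proves Theorem~\ref{t.B}.

\section{Proof of Theorem~\ref{t.C}}

Let $g\geq21$. By the previous section, we may assume that $d=2$ and $b\leq1$. Since $g=2h-1+b$, we have $h\geq11$. Subsection 4.1 recalls the degrees of some line bundles on Teichm\"uller curves. We prove in Subsection 4.2 that $N$ is hyperelliptic, and in Subsection 4.3 that $\phi$ is a Klein covering. In Subsection 4.4, a count of the cusps verifies the hypothesis of Lemma~\ref{l.roots}.

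\subsection{Degrees on the Teichm\"uller curve}

We pass to a finite unramified covering of the Teichm\"uller curve over which the marked points are labelled and the family extends to a stable family at the cusps. All degrees are divided by the absolute value of the Euler characteristic of this open curve. We use the following facts (see~\cite{CM,CM2} and~\cite[Sections 3 and 4]{YZ}).

\begin{enumerate}
\item[(F5)] The cotangent line at a marked point of cone angle $\ell\pi$ has degree $1/\ell$. The $(1,0)$ part of a flat summand of rank $2$ with exponents $\pm\lambda$ has degree $\lambda/2$. The slope of the family of curves $N$, that is, the self-intersection of the relative canonical class divided by the degree of the Hodge bundle, equals $\Lambda^{-1}\sum(k_P-1/k_P)$.
\end{enumerate}

\subsection{The surface $N$ is hyperelliptic}

The next proof adapts an argument of Green and Lazarsfeld~\cite{GL} on normal generation.

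\begin{lemma}\label{l.GL}
If $\mathrm{rank}\,B_N>\Lambda$, then $N$ is hyperelliptic, trigonal or bielliptic.
\end{lemma}

\begin{proof}
Write $K=K_N$, and let $\eta$ be the line bundle of degree $b$ defining $\phi$. Integration against $\overline\omega/\omega$ is a linear form $\xi$ on $H^0(K^2\eta^2)$, the space of quadratic differentials with at most simple poles at the branch points. By Serre duality, it defines an extension
$$0\longrightarrow\eta^{-1}\longrightarrow\mathcal G\longrightarrow K\eta\longrightarrow0.$$
The coboundary $H^0(K\eta)\to H^0(K\eta)^*$ is $B_M$ up to a constant, so it vanishes by~\eqref{e.B}. Thus $h^0(\mathcal G)\geq h-1$.

By Nagata's theorem~\cite{Na}, $\mathcal G$ has a line subbundle $L$ of degree at least $(\deg\mathcal G-h)/2=(h-2)/2$. Its map to $K\eta$ is non-zero, so $L=K\eta(-D)$ with $D$ effective. The extension splits over $L$, which means that $\xi$ vanishes on $H^0(K^2\eta^2(-D))$. So $H^0(K(-D))$ lies in the kernel of $B_N$, and by~\eqref{e.two},
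$$\deg D\geq\mathrm{rank}\,B_N>\Lambda\geq\frac{h-1+b}2.$$
Hence $\deg(KL^{-1})=\deg D-b$ is also at least $(h-2)/2$.

One of $L$ and $KL^{-1}$ has degree $a$ with $5\leq a\leq h-1$. Let $r+1$ be the dimension of its space of sections. Since $h^0(L)+h^0(KL^{-1})\geq h-1$, the Riemann--Roch theorem gives $a\leq2r+2$. In particular $r\geq2$. Consider the associated map from $N$ to $\PP^r$.

If it is birational onto its image, Castelnuovo's bound~\cite[Chapter III]{ACGH} gives $h\leq10$ for $r\leq3$, and $h\leq r+5$ for $r\geq4$. As $2r\leq a\leq h-1$ by Clifford's theorem, both contradict $h\geq11$. If it has degree $2$, its image has degree at most $r+1$, hence geometric genus at most $1$. If it has degree at least $3$, then $3r\leq2r+2$, and it is a triple covering of a conic.
\end{proof}

\begin{proposition}
The surface $N$ is hyperelliptic.
\end{proposition}

\begin{proof}
By (F1) and Lemma~\ref{l.GL}, one of the three properties holds at uncountably many points of the Teichm\"uller curve, hence at its generic point. In the hyperelliptic case we are done.

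By Konno~\cite{Ko}, a relatively minimal, non locally trivial fibration in trigonal curves of genus $h\geq6$ has slope at least $14(h-1)/(3h+1)$. This exceeds $4$ for $h\geq10$. But our slope is at most $4$, by (F5) and~\eqref{e.two}.

In the bielliptic case, some mapping class $\sigma$ is a bielliptic involution at two points of the Teichm\"uller disk. By uniqueness of Teichm\"uller maps, $\sigma^*\omega=\pm\omega$. With the plus sign, the $2h-2$ fixed points of $\sigma$ are zeros, so $\nu\geq h-1>4$, contrary to~\eqref{e.two}. So $\sigma^*\omega=-\omega$.

Let $\lambda$ be the non-negative exponent of the elliptic quotient. Put $j_P=2$ if $\sigma(P)=P$, and $j_P=1$ otherwise. By (F3) and~\eqref{e.two},
$$8\lambda\geq\sum_{P\text{ zero}}j_P\Big(1-\frac1{k_P}\Big)>0.$$
The $\sigma$-invariant form vanishes at $P$ to order exactly $j_P-1$. Its leading coefficient is a non-zero map from the line bundle of invariant forms to the $j_P$-th power of the cotangent line at $P$. So $\lambda\leq j_P/k_P$ by (F5). Multiplying by $k_P-1$ and summing over the zeros, we get $(2h-2)\lambda\leq8\lambda$. Thus $h\leq5$, a contradiction.
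\end{proof}

\subsection{The branch points}

\begin{lemma}
The covering $\phi$ is a Klein covering.
\end{lemma}

\begin{proof}
A double covering of a hyperelliptic curve which is unramified, or ramified over two conjugate points, is obtained by adjoining the square root of a function on $\PP^1$. So it suffices to show, for $b=1$, that the two branch points are conjugate.

As $\phi$ is ramified, we have $e=1$ in Lemma~\ref{l.graph} for all directions. So the first inequality in~\eqref{e.two} is an equality. Comparing with (F3) for the hyperelliptic involution, we find
$$\sum_{P\text{ Weierstrass}}\Big(1-\frac1{k_P}\Big)+\sum_{P\text{ not a branch point}}\Big(1-\frac1{k_P}\Big)=2.$$
The solutions of $\sum(1-1/k_j)=2$ in integers $k_j\geq2$ are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. All satisfy $\sum(k_j-1)\leq8$. If the branch points are not conjugate, then each zero or its conjugate appears in the equation. This gives $2h-2\leq16$, a contradiction.
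\end{proof}

\subsection{Counting the cusps}

We use the notation of Subsection~\ref{ss.klein}. Let $\mathcal P\subset\PP^1$ be the union of $E_1$, $E_2$ and the zeros of $q$, and let $\ell_p\pi$ be the cone angle at $p\in\mathcal P$. The integer $\ell_p$ is odd exactly at the images of the Weierstrass points. Each pole of $q$ lies in exactly one of the $E_i$. Let $m_i$ be the number of poles in $E_i$, and let $\mathcal Z$ be the set of points of $\mathcal P$ which are not poles. Then
\begin{equation}\label{e.GB}
\sum_{z\in\mathcal Z}(\ell_z-2)=m_1+m_2-4.
\end{equation}
Put $n_i=\#E_i$. We may assume $n_1\geq n_2$, so that $n_1\geq h+1\geq12$.

The compactified Teichm\"uller curve maps to $\overline{\mathcal M}_{0,\mathcal P}$. The boundary divisors correspond to partitions of $\mathcal P$ into two sides. We call such a partition a \emph{split} if the curve meets the divisor, and we give it as \emph{weight} the normalized intersection number. Splits have the following properties.

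\begin{enumerate}
\item[(a)] The splits separating $p$ from $p'$ have total weight $1/\ell_p+1/\ell_{p'}$. This follows from (F5), because $\psi_p+\psi_{p'}$ is the sum of the boundary divisors separating $p$ from $p'$.
\item[(b)] On each side of a split, $\sum(\ell_p-2)=-2$. This is the Gauss--Bonnet formula, because the curves pinched at a cusp are closed flat geodesics.
\item[(c)] The cross-ratio of four points is constant if and only if no split has two of them on each side. Indeed, it is a holomorphic map from the compactified curve to $\PP^1$, and it takes the values $0,1,\infty$ exactly at such splits.
\end{enumerate}

Suppose $n_i\geq3$. Since $E_i$ is rigid, each split has one side containing at most one point of $E_i$. We call it the \emph{$i$-small side}. Let $D_i(p)$ be the total weight of the splits having $p$ on the $i$-small side, and define $f_i(p)$ by
$$D_i(p)=\frac1{\ell_p}+2f_i(p).$$

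Applying (a) to the three pairs in a triple of points of $E_i$, we see that $f_i=0$ on $E_i$. Next, apply (a) to $p\in\mathcal P$ and $x\in E_i-\{p\}$. It shows that $f_i(p)$ is the total weight of the splits having both $p$ and $x$ on the $i$-small side. For $p\notin E_i$, the $n_i$ choices of $x$ give disjoint sets of splits, so $n_if_i(p)\leq D_i(p)$. Hence
\begin{equation}\label{e.schwarz}
0\leq f_i(p)\leq\frac1{(n_i-2)\ell_p}.
\end{equation}

Fix $x\in E_i$, and sum (b) over the $i$-small sides containing $x$, with their weights. We get $(\ell_x-2)/\ell_x+\sum_p(\ell_p-2)f_i(p)=-2/\ell_x$, that is,
$$\sum_{p\in\mathcal P}(\ell_p-2)f_i(p)=-1.$$
For $i=1$, the only negative terms come from the poles in $E_2$. So~\eqref{e.schwarz} gives
$$m_2\geq n_1-2\geq10$$
(compare the lower bound on the number of poles in~\cite{GH}). The preceding discussion therefore applies to $i=2$ as well, and gives $m_1\geq n_2-2\geq8$.

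If the $1$-small and $2$-small sides of a split coincide, then by (b) this side consists of one pole from $E_1$ and one from $E_2$. We call the other splits \emph{central}, and we let $T$ be their total weight. A point $z\in\mathcal Z$ lies on exactly one of the two small sides of each central split, and on no other small side. So $D_1(z)+D_2(z)=T$, or
\begin{equation}\label{e.T}
\frac T2=\frac1{\ell_z}+f_1(z)+f_2(z),\qquad z\in\mathcal Z.
\end{equation}
The set $\mathcal Z$ is not empty by~\eqref{e.GB}, so $T>0$.

\begin{lemma}
The set $\mathcal Z$ has exactly two elements, and $E_1\cup\mathcal Z$ and $E_2\cup\mathcal Z$ are rigid.
\end{lemma}

\begin{proof}
For a pole $p\in E_2$, let $J_p$ be the weight of the central splits having $p$ on the $2$-small side. Then $2f_1(p)=D_1(p)-D_2(p)=T-2J_p$. As $\sum J_p\leq T$, some pole has $J_p\leq T/m_2$. For this pole, \eqref{e.schwarz} gives $\frac T2(1-\frac2{m_2})\leq\frac1{n_1-2}$. By~\eqref{e.T},
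$$\ell_z\geq(n_1-2)\Big(1-\frac2{m_2}\Big),\qquad z\in\mathcal Z.$$

Suppose $\#\mathcal Z\geq3$. If $m_2>n_1-2$, then $\ell_z\geq n_1-3$, and~\eqref{e.GB} gives $3(n_1-5)\leq2n_1-4$. This contradicts $n_1\geq12$. If $m_2=n_1-2$, then $\ell_z\geq n_1-4$, and~\eqref{e.GB} gives $3(n_1-6)\leq2n_1-6$. So $n_1=m_1=12$, $m_2=10$, and $\mathcal Z$ consists of three points with $\ell_z=8$. Then $N$ has $22$ Weierstrass points, which contradicts $h\geq11$.

Hence $\#\mathcal Z\leq2$. Each side of a central split contains at least $7$ poles, so it contains a zero of $q$ by (b). Therefore $\mathcal Z=\{z,z'\}$, and the splits separating $z$ from $z'$ are exactly the central ones. By (a), $T=1/\ell_z+1/\ell_{z'}$. Comparing with~\eqref{e.T}, we see that $f_1$ and $f_2$ vanish on $\mathcal Z$. By (c), the cross-ratio of a point of $\mathcal Z$ with any three other points of $E_i$ is constant. This is the required rigidity.
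\end{proof}

Place $\mathcal Z$ at $\{0,\infty\}$, and let $A_i$ be the set of poles in $E_i$. By Lemma~\ref{l.roots}, after rescaling $x$, the differential $q$ is proportional to~\eqref{e.q}, and $A_1,A_2$ are the sets of roots of $x^n-1$ and $x^n-t$.

Recall that $A_i\subset E_i\subset A_i\cup\{0,\infty\}$, that $\#E_i$ is even, and that $\#(E_1\cap E_2)=b\leq1$. If $n$ is even, then $0$ and $\infty$ are not images of Weierstrass points, so each lies in both of the $E_i$ or in neither. This forces $E_i=A_i$, and we are in family II. If $n$ is odd, each of $0,\infty$ lies in exactly one $E_i$, and each $E_i$ contains one of them. Up to the change of variable $x\mapsto1/x$, we are in family III.

The number of orbits is read from the table of Subsection 1.3 and Theorem~\ref{t.A}. Families II and III are distinct, since $N$ has four zeros in the first and two in the second. This proves Theorem~\ref{t.C}.

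\appendix

\section{The form $B$ near a cusp}\label{a.cusp}

We prove Lemma~\ref{l.cusp}. The relation is the first term of the classical expansion of the period matrix near a nodal curve~\cite{Ya}. In the flat setting it can be obtained directly.

Let $M_t$ be obtained from $M$ by multiplying the heights of all horizontal cylinders by $t\geq1$. Every compact subset of $\wh M-\{c^\pm\}$ embeds in $M_t$ for large $t$, compatibly with the coverings. Let $\mu_c$ be the modulus (height over circumference) of $c$ in $M$. In $M_t$, this cylinder is the annulus
$$\{(u,v):uv=q_c,\ |u|<1,\ |v|<1\},\qquad q_c=\epsilon_ce^{-2\pi\mu_ct}.$$
Here $|\epsilon_c|=1$, the functions $u,v$ are local coordinates at $c^+,c^-$, and $\omega$ is a constant multiple of $du/u$.

Let $V_t$ be the space of holomorphic forms on $M_t$ with zero periods on the core curves. Its dimension is at least $g-b_1(G_M)=\dim H^0(K_{\wh M})$. On the cylinder $c$, an element of $V_t$ has an expansion
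$$\alpha=\sum_{j\geq1}(a_{c,j}u^j-a'_{c,j}v^j)\frac{du}u,$$
and the square of its norm on $c$ is $\pi\sum_j(|a_{c,j}|^2+|a'_{c,j}|^2)(1-|q_c|^{2j})/j$.

For forms of bounded norm, the coefficients are therefore $O(\sqrt j)$, and the norm on the region $\{|u|<r,\ |v|<r\}$ is $O(r)$, uniformly in $t$. So, along a sequence $t\to\infty$, an orthonormal basis of $V_t$ converges on compact sets to an orthonormal family of holomorphic forms on $\wh M$. By the dimension count, this family is a basis.

Hence the forms $\alpha,\beta$ of Lemma~\ref{l.cusp} are limits of forms $\alpha_t,\beta_t\in V_t$ of bounded norm. Replacing $\alpha_t$ by $\alpha_t-\frac1d\phi^*\mathrm{Tr}_\phi\,\alpha_t$, we may assume that $\alpha_t$ has trace zero. Write $b_{c,j},b'_{c,j}$ for the coefficients of $\beta_t$.

The integral of the holomorphic function $\alpha_t\beta_t/\omega^2$ over a cylinder is the area times its constant Laurent coefficient. So~\eqref{e.B} reads
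$$0=B_{M_t}(\alpha_t,\beta_t)=4\pi^2t\sum_c\mu_c\sum_{j\geq1}q_c^{\,j}\,\big(a_{c,j}b'_{c,j}+a'_{c,j}b_{c,j}\big).$$
Let $\mu=\min\mu_c$. Divide by $4\pi^2t\mu e^{-2\pi\mu t}$ and let $t\to\infty$. Only the terms with $c\in\mathcal C$ and $j=1$ survive, and their limit is the relation of Lemma~\ref{l.cusp}.

\end{document}
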